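\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
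\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Singular sextic threefolds in arbitrary characteristic]{Sextic threefolds with many singular points in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Humbert cubic line complex is a Fano threefold of degree $6$ in $\bbP^5$ with $34$ nodes. We define it over the integers and prove that, in every characteristic, it is the only complete intersection of a quadric and a cubic in $\bbP^5$ whose singular locus is finite and has at least $34$ points. No assumption is made on the rank of the quadric or on the type of the singularities. In characteristic two the complex acquires one more node, so the maximum is $35$ and the number $34$ does not occur.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cubic line complex} is a threefold cut out by a cubic on the Klein quadric in $\bbP^5$, the Grassmannian of lines in $\bbP^3$. We allow the quadric to degenerate, and use the name \emph{sextic threefold} for any complete intersection of a quadric and a cubic in $\bbP^5$ with finitely many singular points. Its anticanonical class is the class of a hyperplane section.

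A remarkable example $\frakG$ was attached by Humbert \cite{Humbert} to a system of three desmic tetrahedra. Dolgachev and Kond\=o \cite[Section 4]{DK} showed that, over $\bbC$, it has $34$ ordinary nodes and is the variety of lines through a node of the Segre cubic in $\bbP^6$. From the bound for the number of nodes of a cubic hypersurface (see \cite{Varchenko}, \cite{Kalker}, \cite{Goryunov}), they deduced that $34$ is the largest number of nodes on a sextic threefold. That bound comes from Hodge theory and is not available in positive characteristic. Also, the cubic in $\bbP^6$ is nodal only if the quadric is smooth, and the argument does not say which threefolds attain the maximum.

In this paper, we settle the problem over an algebraically closed field of any characteristic $p\ge 0$, for arbitrary isolated singularities and arbitrary quadrics. We first give a model of $\frakG$ over $\bbZ$. It has $34$ nodes if $p\ne 2$. If $p=2$, it is the complex of lines that meet their image under the Frobenius map; it has $35$ nodes, and its group of projective automorphisms is $\frakS_8$. Our main result, Theorem \ref{main}, says that \emph{every sextic threefold with at least $34$ singular points is projectively isomorphic to $\frakG$}, and that each smaller number of nodes occurs. Thus the possible numbers of singular points are exactly
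\[
0,1,\ldots,33,34\quad \text{if } p\ne 2,\qquad\qquad 0,1,\ldots,33,35\quad \text{if } p=2.
\]
It follows that in each characteristic there is exactly one cubic hypersurface in $\bbP^6$ whose singular locus is finite and has at least $35$ points. For $p=2$ it has $36$ nodes, one more than is possible over $\bbC$.

Over $\bbC$, the Segre cubic in $\bbP^6$ was shown to be locally rigid, and was conjectured to be the only cubic with $35$ nodes, in \cite{Catanese}. We need this uniqueness as one step and prove it in Section 6. The analogous statements for the Segre cubic in $\bbP^4$ and the Burkhardt quartic are well known (see \cite{Catanese}, \cite{JSV}).

The main work is in positive characteristic. Over $\bbC$, the nodes of a nodal Fano threefold can be smoothed independently \cite{Namikawa}. The Cartier operator has been used to prove vanishing theorems of this kind by Sato and Takagi \cite{ST} for globally $F$-split threefolds, and by Kawakami and Tanaka \cite{KT} for smooth ones. We use it without either hypothesis. In Section 4 we show that, on a sextic threefold with at least $34$ singular points, a dependence between these points forces the dual variety to lie on a quadric. In Section 5 we show that this happens only for $\frakG$ in characteristic two. In all other cases the threefold lifts to characteristic zero with its nodes, and we finish by specialization.

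\section{The Humbert complex over the integers}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p$. A \emph{node} is a hypersurface singularity whose projectivized tangent cone is a smooth quadric. On a threefold it is formally given by $x_1x_2+x_3x_4=0$.

Let $e_i$ be the elementary symmetric polynomials in four variables, and let
\[
\Lambda=\{(a,b)\in \bbZ^4\times \bbZ^4: e_1(a)=e_1(b)\}/\bbZ(1,\ldots,1)\cong \bbZ^6.
\]
Using representatives with $b_4=0$, we put
\[
Q_0=e_2(a)-e_2(b),\qquad C_0=e_3(a)-e_3(b),\qquad \frakG=V(Q_0,C_0)\subset \bbP^5_{\bbZ}.
\]
Adding $t$ to all eight coordinates preserves $Q_0$ and adds $2tQ_0$ to $C_0$, so the choice of representatives does not matter. (These are the classical equations of Prouhet, Tarry and Escott.) The polar form $B_0$ of $Q_0$ is induced by $\sum b_ib_i'-\sum a_ia_i'$. It is unimodular, because $\Lambda=v^\perp/\bbZ v$ for a primitive isotropic vector $v$ of a unimodular lattice. Hence $V(Q_0)$ is smooth in every characteristic.

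If $p\ne 2$, we may instead take representatives with $e_1=0$ and write
\[
a=(x_1+x_2+x_3,\ x_1-x_2-x_3,\ -x_1+x_2-x_3,\ -x_1-x_2+x_3),
\]
and similarly for $b$, with $\sqrt{-1}\,y_i$ in place of $x_i$. The equations become
\[
\textstyle\sum x_i^2+\sum y_i^2=x_1x_2x_3+\sqrt{-1}\,y_1y_2y_3=0,
\]
which are the equations of the Humbert complex found in \cite{DK}.

For $I,J\subset\{1,2,3,4\}$, let $v_{I,J}=(a,b)$, where $a$ and $b$ are the characteristic vectors of $I$ and $J$.

\begin{proposition}\label{model}
Over $\Bbbk$, the scheme $\frakG$ is a sextic threefold. Its singular points are the $34$ distinct points $[v_{I,J}]=[v_{I^c,J^c}]$ with $|I|=|J|\in\{1,2\}$ and, if $p=2$, the point $[1,1,1,1,0,0,0,0]$.
\end{proposition}

\begin{proof}
At a solution of $e_i(a)=e_i(b)$, $i=1,2,3$, the columns of the Jacobian matrix are $\pm(1,\ e_1-t,\ e_2-te_1+t^2)$, where $t$ runs through the eight coordinates. The rank is less than three if and only if the coordinates take at most two values. After translating and scaling, such a point is $v_{I,J}$, and the equations say that $(1+T)^{|I|}\equiv(1+T)^{|J|}\bmod T^4$. This holds exactly when $|I|=|J|$, or when $p=2$ and $|I|-|J|=\pm 4$. Two nonconstant vectors $v_{I,J}$ give the same point only if they are equal or complementary, so the first case gives $16+18$ points.
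\end{proof}

Let $p=2$, and let $F$ be the map that squares the coordinates. By Newton's formula, $C_0\equiv\sum a_i^3+\sum b_i^3$ modulo $Q_0$. Thus
\begin{equation}\label{frobenius}
\frakG=V\bigl(Q_0(x),\ B_0(x,Fx)\bigr).
\end{equation}
A smooth quadric in $\bbP^5$ over $\bbF_2$ has $35$ rational points if it is split, and $27$ otherwise. So $V(Q_0)$ is the Klein quadric, $\Sing(\frakG)$ is its set of $\bbF_2$-points, and $\frakG$ consists of the lines that meet their Frobenius image. This is a construction of Deligne--Lusztig type \cite{DL}. For any of the $35$ points, we can choose coordinates $(y,z,w_1,\ldots,w_4)$ over $\bbF_2$ in which it is $[1,0,\ldots,0]$ and $Q_0=yz+q(w)$. The cubic is then $y^2z+yz^2+c(w)$, and the local equation is $q+q^2+c=0$. Hence all $35$ points are nodes.

\section{The associated cubic hypersurface}

Let $E=\Bbbk^6$, and let $Y=V(Q,C)\subset |E|=\bbP^5$ be a sextic threefold. It is normal and irreducible, $\omega_Y=\calO_Y(-1)$, and $H^1(\calO_Y(j))=H^2(\calO_Y(j))=0$ for all $j$. We denote by $B$ the polar form of $Q$, by $\Rad\subset E$ its radical, and by $\nabla Q,\nabla C$ the differentials, with values in $E^*$. Put
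\[
\Sigma=\Sing(Y),\qquad \Sigma_0=\Sigma\cap \Sing V(Q),\qquad \Sigma_1=\Sigma\setminus\Sigma_0.
\]
Since $\Sing V(Q)\cap V(C)=\Sigma_0$ is finite, $\Sing V(Q)$ is at most a line and $|\Sigma_0|\le 3$. Also $\dim\Rad\le 2$; for $p=2$, use that $\dim \Rad$ is even and that $\Sing V(Q)$ has codimension at most one in $|\Rad|$.

Let $X\subset\bbP^6$ be the cubic defined by $f=yQ+C$. It is singular at $O=[1,0,\ldots,0]$. For $P\in\Sigma_1$ there is a unique $y$ with $y\nabla Q(P)+\nabla C(P)=0$, and this gives a singular point $\tilde P$ of $X$. Taking $Q$ as one of the local coordinates, we see that $X$ is given near $\tilde P$ by $uv+g=0$, where $g=0$ is a local equation of $Y$. So $\tilde P$ is an isolated singular point, and it is a node if $P$ is. Every singular point of $X$ outside the cone over $\Sing V(Q)$ with vertex $O$ is of the form $\tilde P$.

Recall that, by B\'ezout's theorem, an intersection of quadrics in $\bbP^j$ has at most $2^j$ irreducible components.

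\begin{lemma}\label{bezout}
A subspace of $E$ of dimension $j$ contains at most $2^j-1$ nodes from $\Sigma_1$.
\end{lemma}

\begin{proof}
Together with $O$, the subspace spans a $\bbP^j$. The corresponding points $\tilde P$ are isolated in $\{\nabla f=0\}\cap\bbP^j$, and $O$ lies on yet another component.
\end{proof}

\begin{lemma}\label{strange}
If $|\Sigma|\ge 34$, then no nonzero constant vector field $\partial_v$, $v\in E$, is tangent to the affine cone over $Y$. In other words, $H^0(T_Y(-1))=0$.
\end{lemma}

\begin{proof}
Suppose that $\partial/\partial w$ is tangent, where $w$ is one of the coordinates. Then $\partial Q/\partial w=0$ and $\partial C/\partial w=cQ$. Replacing $C$ with $C-cwQ$, we get $\partial f/\partial w=0$. If $f$ does not involve $w$, then $Y$ is a cone and has only one singular point. Otherwise, in suitable coordinates $z_0,\ldots,z_5,w$, one of the following holds:
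\begin{itemize}
\item $p=3$, $f=w^3+f_0(z)$, and $\Sing(X)=\{\nabla f_0=0,\ w^3=-f_0\}$;
\item $p=2$, $f=w^2z_0+f_0(z)$, and $\Sing(X)$ is given by $\partial f_0/\partial z_j=0$ for $j\ge 1$ and $w^2=\partial f_0/\partial z_0$.
\end{itemize}
In both cases, forgetting $w$ maps $\Sing(X)$ homeomorphically onto an intersection of quadrics in $\bbP^5$. Hence $|\Sigma_1|\le 31$ and $|\Sigma_0|=3$. So $\Sing V(Q)$ is the line $|\Rad|$, and $C$ has three distinct zeros on it. But $v\in\Rad$, and a binary cubic killed by $\partial_v$ has a multiple root.
\end{proof}

\section{Relations between the singular points}

In this section we assume that $p>0$ and $|\Sigma|\ge 34$. Let $U=Y\setminus\Sigma$, let $\Omega=\Omega^1_Y$, and let $N=\calO_Y(2)\oplus\calO_Y(3)$ be the normal bundle.

For each $P\in\Sigma$, choose affine coordinates $x_1,\ldots,x_5$ centered at $P$ and local generators $g_1,g_2$ of the ideal of $Y$ with $g_2\in\frakm_P^2$. If $P$ is not a node, we require in addition that
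\begin{equation}\label{nonnode}
\text{$x_5$ occurs neither in the linear part of $g_1$ nor in the quadratic part of $g_2$.}
\end{equation}
This can be arranged. If the linear part of $g_1$ is $x_1$, we remove $x_1$ from the quadratic part of $g_2$ by subtracting a multiple of $g_1$; what remains is zero or defines a singular quadric. If $g_1\in\frakm_P^2$, we use that every pencil of quadrics has a singular member.

A section $n$ of $N(j)$ is a homomorphism from the ideal of $Y$ to $\calO_Y(j)$. We put $\lambda_P(n)=n(g_2)(P)$, and define the space of \emph{relations}
\[
R_j=\Bigl\{(c_P)\in\Bbbk^\Sigma:\ \sum c_P\lambda_P=0\ \text{ on } H^0(N(j))\Bigr\}.
\]
The functionals $\lambda_P$ factor through the cokernel $M_j$ of $H^0(T_{\bbP^5}(j)|_Y)\to H^0(N(j))$. By Lemma \ref{strange} and the Euler sequence,
\begin{equation}\label{dims}
\dim M_{-1}=26-6=20,\qquad \dim M_0=69-35+h^0(T_Y)=34+h^0(T_Y).
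\end{equation}

Let us interpret the relations in terms of differential forms. The conormal sequence identifies the local cohomology group $H^2_P(\Omega)$ with the kernel of $H^3_P(N^*)\to H^3_P(\Omega^1_{\bbP^5}|_Y)$. Let $\sigma_P$ generate the socle of $H^3_P(\calO_Y)$. Since $dg_2$ vanishes at $P$, the element $\zeta_P=\sigma_P\otimes g_2$ lies in this kernel. The Euler sequence gives $H^2(\Omega^1_{\bbP^5}(j)|_Y)=0$, so $H^2(Y,\Omega(j))$ embeds in
\[
H^3(Y,N^*(j))=H^0(N(-1-j))^*.
\]
The image of $\zeta_P$ in this space is a nonzero multiple of $\lambda_P$. Now consider the exact sequence
\[
H^1(Y,\Omega(j))\to H^1(U,\Omega(j))\to\bigoplus_{P}H^2_P(\Omega(j))\to H^2(Y,\Omega(j)),
\]
and let $W_j\subset H^1(U,\Omega(j))$ consist of the classes whose component at each $P$ lies in $\Bbbk\zeta_P$. We see that $W_j$ is finite-dimensional, and that taking components, suitably scaled, defines a surjection $W_j\to R_{-1-j}$.

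Let $\calB=d\calO_Y\subset\Omega$ and let $\pi:\Omega\to\Omega/\calB$ be the projection. Recall that the \emph{inverse Cartier operator} $\gamma:\Omega\to\Omega/\calB$ is the $p$-linear map with $\gamma(a\,db)=a^pb^{p-1}db$. It is defined on any $\Bbbk$-scheme and commutes with pull-backs. On a smooth variety it gives an exact sequence (see \cite[Theorem 7.2]{Katz})
\begin{equation}\label{cartier}
0\to\Omega^1\xrightarrow{\ \gamma\ }\Omega^1/\calB\xrightarrow{\ d\ }d\Omega^1\to 0.
\end{equation}
On a normal variety, the $p$-th power map and $d$ give an exact sequence
\begin{equation}\label{B}
0\to\calO\to\calO\to\calB\to 0.
\end{equation}

\begin{lemma}\label{local}
We have $\gamma(\zeta_P)=\pi(h_P\zeta_P)$ in $H^2_P(\Omega/\calB)$ for some $h_P\in\Bbbk$. If $P$ is not a node, we can take $h_P=0$.
\end{lemma}

\begin{proof}
We compute in a universal family. Let $\calA=(\bbA^5\setminus\{0\})\times\bbA^{20}$, with coordinates $x_i$ and $a_i,b_{ij}$ $(1\le i\le j\le 5)$. Let $\calV\subset\calA$ be the smooth subvariety defined by
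\[
G_1=\sum a_ix_i=0,\qquad G_2=\sum b_{ij}x_ix_j=0.
\]
We use \v{C}ech cohomology for the cover $\{x_i\ne 0\}$, graded by the degree in $x$. The only higher cohomology of $\calO_{\calA}$ is $H^4$. It lives in degrees $\le -5$, and its part of degree $-5$ is $\Bbbk[a,b]\cdot(x_1\cdots x_5)^{-1}$. The Koszul complex of $(G_1,G_2)$ now shows that $H^1(\calO_\calV)=0$, and that $H^2(\calO_\calV)$ and $H^3(\calO_\calV)$ live in degrees $\le -2$. It also shows that $H^2(\calO_\calV)_{-2}=\Bbbk[a,b]\sigma$, where the class $\sigma$ corresponds to $(x_1\cdots x_5)^{-1}$ and is killed by all $x_i$. By the conormal sequence and by \eqref{B},
\[
H^1(\calV,\Omega^1_\calV)_0=\Bbbk[a,b]\zeta,\quad \text{where }\zeta=\sigma\otimes G_2,\qquad H^2(\calV,\calB)_0=0.
\]
Since $\gamma$ multiplies degrees by $p$, it follows that $\gamma(\zeta)=\pi(h\zeta)$ for some $h\in\Bbbk[a,b]$.

Introduce a second grading, in which $x_5$ has degree $1$, the variables $a_5$ and $b_{i5}$ $(i<5)$ have degree $-1$, $b_{55}$ has degree $-2$, and the other variables have degree $0$. Then $G_1,G_2$ have degree $0$, and $\zeta$ has degree $-1$. So we may take $h$ homogeneous of degree $1-p<0$. Such an $h$ lies in the ideal $(a_5,b_{15},\ldots,b_{55})$.

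Write $g_1=\sum a_i(x)x_i$ and $g_2=\sum b_{ij}(x)x_ix_j$, with coefficients regular at $P$. This defines a morphism from the punctured spectrum of $\calO_{Y,P}$ to $\calV$. The Koszul complexes and the conormal sequences are compatible with it, so it pulls $\sigma$ back to a socle generator, and $\zeta$ to a nonzero multiple of $\zeta_P$. Since $\frakm_P\zeta_P=0$, the assertion holds with $h_P$ a multiple of $h(a(0),b(0))$. This number is zero under condition \eqref{nonnode}.
\end{proof}

\begin{proposition}\label{closed}
The relations in $R_{-1}$ involve only nodes. The map $d:H^1(U,\Omega)\to H^1(U,\Omega^2_U)$ vanishes on $W_0$.
\end{proposition}

\begin{proof}
Let $W'\subset W_0$ consist of the classes whose components vanish at all points other than nodes. Since $H^i(Y,\calO_Y)=0$ for $i>0$, \eqref{B} gives $H^i(Y,\calB)=0$ for $i>0$. Hence
\[
H^i(U,\calB)\cong\bigoplus_P H^{i+1}_P(\calB),\qquad i=1,2.
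\]
Take $\eta\in W_0$ with components $c_P\zeta_P$. The obstruction to writing $\gamma(\eta)=\pi(\eta')$ lies in $H^2(U,\calB)$, and its local components vanish by Lemma \ref{local}. So $\eta'$ exists. Its component at $P$ differs from $c_P^ph_P\zeta_P$ by the image of an element of $H^2_P(\calB)$. Correcting $\eta'$ by a class from $H^1(U,\calB)$, we get $\eta'\in W'$. Thus $\gamma(W_0)\subset\pi(W')$.

On the other hand, $H^0(U,\Omega_U^2)=H^0(T_Y(-1))=0$ by Lemma \ref{strange}. So, by \eqref{cartier}, $\gamma$ is injective on $H^1(U,\Omega)$. Comparing dimensions, we obtain $W'=W_0$ and $\pi(W_0)=\gamma(W_0)$. The first equality is the first assertion. The second assertion follows because $d$ factors through $\pi$ and $d\circ\gamma=0$.
\end{proof}

\begin{corollary}\label{span}
The nodes of $Y$ span a subspace of $E$ of dimension at least $5$, and $H^0(T_Y)=0$.
\end{corollary}

\begin{proof}
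We claim that the nodes from $\Sigma_1$ do not lie in a union of independent subspaces $E_i\subset E$ of dimensions $j_i\le 4$. Suppose that they do. We may assume that each $E_i$ is spanned by the nodes it contains. A section of $N(-1)$ is a pair $(n_1,n_2)$ of a linear and a quadratic form. Up to a nonzero factor, $\lambda_P$ equals $n_2(P)+yn_1(P)$ for $P\in\Sigma_1$, and $n_1(P)$ for a node $P\in\Sigma_0$. The nodes from $\Sigma_1$ impose at least $\sum j_i$ conditions on quadrics. The nodes from $\Sigma_0$ satisfy at most one linear relation. By Proposition \ref{closed} and Lemma \ref{bezout},
\[
\dim R_{-1}\le\sum(2^{j_i}-1-j_i)+1\le 11+1+1=13.
\]
But $\dim R_{-1}\ge 34-20$ by \eqref{dims}. This proves the claim, and hence the first assertion.

A nonzero vector field on $Y$ is induced by a non-scalar endomorphism $\varphi$ of $E$. It preserves the Jacobian ideal, so it vanishes at every node. Thus the nodes lie in the eigenspaces of $\varphi$, and one eigenspace has dimension $5$. Subtracting a scalar, we may assume that the vector field is $x\,\partial_v$, with $x\in E^*$ and $v\in E$ nonzero. Then $\partial_v$ is tangent to the cone over $Y$, contrary to Lemma \ref{strange}.
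\end{proof}

Let $\calQ\subset S^2E$ be the space of quadratic forms $G$ on $E^*$ such that $G(u\nabla Q+v\nabla C)$ vanishes on $Y$ for all $u,v$. These are the quadrics containing the dual variety of $Y$.

\begin{proposition}\label{dual}
We have $\dim R_0\le\dim\calQ$.
\end{proposition}

\begin{proof}
It suffices to bound $\dim W_{-1}$. Let $\hat U\subset E\setminus\{0\}$ be the cone over $U$, and let $\theta$ be the Euler vector field. Represent $\eta\in W_{-1}$ by a \v{C}ech cocycle of $1$-forms on $\hat U$ that are homogeneous of weight $-1$ and killed by the contraction $\iota_\theta$. Cartan's formula gives $\iota_\theta\,d\eta=-\eta$. So $\eta\mapsto d\eta$ is injective on cohomology classes.

Let $\calE=\Ker(E\otimes\calO_U\to N(-1))$. Its pull-back to $\hat U$ is the tangent bundle. The fourfold $\hat U$ has a nowhere vanishing $4$-form of weight $6-2-3=1$. This form identifies the sheaf of $2$-forms of weight $-1$ with $\bigwedge^2\calE$, and the sheaf of $3$-forms of weight $0$ with $\calE$. Up to sign, multiplication by $dx$, for $x\in E^*$, becomes contraction with $x$. The map $\iota_\theta$ gives an exact sequence
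\[
0\to\calO_U(-1)\to\calE\to\Omega^2_U\to 0.
\]
Since $Y$ has depth three at its singular points, $H^1(U,\calO_U(-1))=0$. So $\iota_\theta$ is injective on $H^1(U,\calE)$. Now
\[
\iota_\theta(dx\wedge d\eta)=x\,d\eta+dx\wedge\eta=d(x\eta).
\]
This class is zero by Proposition \ref{closed}, because $x\eta\in W_0$. Therefore $d\eta$ lies in the kernel of $H^1(\bigwedge^2\calE)\to E\otimes H^1(\calE)$. The exact Koszul sequence
\[
0\to\textstyle\bigwedge^2\calE\to E\otimes\calE\to S^2E\otimes\calO_U\to S^2(N(-1))\to 0
\]
shows that this kernel is a quotient of $\Ker\bigl(S^2E\to H^0(U,S^2(N(-1)))\bigr)=\calQ$.
\end{proof}

\begin{corollary}\label{independent}
If $\calQ=0$, then $\Sigma$ consists of exactly $34$ nodes and $R_0=0$.
\end{corollary}

\begin{proof}
We have $R_0=0$, and $\dim M_0=34$ by \eqref{dims} and Corollary \ref{span}. So $|\Sigma|=34$ and the $\lambda_P$ form a basis of $M_0^*$.

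Suppose that $P$ is not a node. By \eqref{nonnode}, the ideal $(x_1,\ldots,x_4,x_5^2)$ contains $g_1,g_2$ and all partial derivatives of $g_2$. Hence the coefficient of $x_5$ in $n(g_2)$ modulo this ideal is a well-defined functional on $M_0$. Write it as $\sum c_{P'}\lambda_{P'}$, and evaluate it on $x_5n$, where $n\in H^0(N(-1))$. We get
\[
\lambda_P(n)=\sum_{P'\ne P}c_{P'}x_5(P')\lambda_{P'}(n).
\]
This is a relation in $R_{-1}$ involving $P$, contrary to Proposition \ref{closed}.
\end{proof}

\section{Special cubic complexes and characteristic two}

We keep the assumptions of Section 4 and study the case $\calQ\ne 0$. If $B$ is non-degenerate, we denote by $Q^\vee$ the dual quadratic form, normalized by $Q^\vee(\nabla Q)=Q$, and by $B^\vee$ its polar form. A line complex is classically called \emph{special} if $Q^\vee(\nabla C)$ vanishes on it.

\begin{lemma}\label{special}
If $\calQ\ne 0$, then $V(Q)$ is smooth and $\calQ=\Bbbk Q^\vee$. In particular, $Y$ is a special complex.
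\end{lemma}

\begin{proof}
Let $0\ne G\in\calQ$ have polar form $B_G$. Define an endomorphism of $E$ by $\varphi(x)=B_G(\nabla Q(x),\cdot)$. The derivatives of $Q$ and $C$ along $\varphi$ are $2G(\nabla Q)$ and $B_G(\nabla Q,\nabla C)$, and both vanish on $Y$. By Corollary \ref{span}, $\varphi$ is a scalar $c$. The quadric $G(\nabla Q)$ is a multiple of $Q$, and polarization shows that it equals $cQ$. If $c\ne0$, then $B$ is non-degenerate and $G=cQ^\vee$.

If $c=0$, then both $G$ and $B_G(\xi,\cdot)$ vanish for $\xi$ in the image of $\nabla Q$. So $G\in S^2\Rad$, and $G=vv'$ with $v,v'\in\Rad$, because $\dim\Rad\le 2$. Then $\partial_vC\cdot\partial_{v'}C$ vanishes on $Y$, and hence so does one of the factors. As $\partial_vQ=\partial_{v'}Q=0$, this contradicts Lemma \ref{strange}.
\end{proof}

\begin{proposition}\label{chartwo}
If $\calQ\ne 0$, then $p=2$ and $Y$ is projectively isomorphic to $\frakG$.
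\end{proposition}

\begin{proof}
Let $P$ be a node; it exists by Corollary \ref{span}. Choose coordinates $(y,z,w_1,\ldots,w_4)$ with $P=[1,0,\ldots,0]$ and $Q=yz+q(w)$. We modify $C$ by a multiple of $Q$ so that none of its monomials is divisible by $yz$. Since $P$ is a node, we get
\[
C=y\,q'(w)+c(z,w),
\]
with $q'$ non-degenerate. Write $c_z=\partial c/\partial z$. By Lemma \ref{special}, there are a quadratic form $a$ and a linear form $l=\alpha y+l_0(z,w)$ such that
\begin{equation}\label{eikonal}
Q^\vee(\nabla C)=q'c_z+q^\vee(y\nabla q'+\nabla_wc)=aQ+lC.
\end{equation}
The coefficients of $y^3$ and $y^2$ show that $a$ does not involve $y$ and that $q^\vee(\nabla q')=\alpha q'$. Write $\nabla q'(w)=\nabla q(Tw)$, where $T$ is invertible. Then $q(Tw)=\alpha q'(w)$, and polarization gives $T=\alpha\cdot\mathrm{id}$. So $\alpha\ne 0$ and $q'=\alpha q$. Rescaling $C$, we may assume that $\alpha=1$. By Euler's formula, the coefficient of $y$ in \eqref{eikonal} now gives
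\[
2c=z(c_z+a)+l_0q.
\]
If $p\ne 2$, then $q$ divides $c(0,w)$, and $Y$ contains the quadric threefold $V(z,q)$. This is impossible. Hence $p=2$, and
\[
l=y+\kappa z,\qquad a=c_z+\kappa q
\]
for some $\kappa\in\Bbbk$. In characteristic two, for any linear form $m$, we have
\begin{equation}\label{change}
Q^\vee(\nabla(C+mQ))=Q^\vee(\nabla C)+mC+B^\vee(\nabla m,\nabla C)\,Q+Q^\vee(\nabla m)\,Q^2.
\end{equation}
Here $B^\vee(\nabla l,\nabla C)=a$ and $Q^\vee(\nabla l)=\kappa$. So the cubic
\[
C'=C+lQ=y^2z+\kappa yz^2+\kappa zq+c
\]
satisfies $Q^\vee(\nabla C')=\kappa Q^2$. By \eqref{change}, it is the only cubic equation of $Y$, up to a scalar, for which $Q$ divides $Q^\vee(\nabla C')$. In particular, it does not depend on $P$.

We have $\nabla C'(P)\ne 0$ and $\partial C'/\partial y=\kappa z^2$. Thus every node lies in the kernel of the alternating form $(u,v,w)\mapsto\partial_u\partial_v\partial_wC'$. By Corollary \ref{span}, this form is zero. So $C'$ has no square-free monomials, and we can write
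\[
C'=B(x,\Phi x),\qquad \nabla C'(x)=B(\,\cdot\,,\Phi x),\qquad Q(\Phi x)=\kappa Q(x)^2,
\]
where $\Phi:E\to E$ is additive and $\Phi(tx)=t^2\Phi(x)$. The singular points of $Y$ are the points of $V(Q)$ with $\Phi x\in\Bbbk x$, and $\Phi x\ne 0$ at each node.

Recall that $E=E'\oplus E''$, where $E'$ has a basis fixed by $\Phi$, and $\Phi$ is nilpotent on $E''$. There are $2^{\dim E'}-1$ lines with $\Phi(\Bbbk x)=\Bbbk x$, and all of them lie in $E'$. So $\dim E'\ge 5$ by Corollary \ref{span}. If $\dim E'=5$, then $|\Sigma|\le 31+1$, which is false. Hence $\Phi$ is the map $F$ in some basis of $E$. It follows that $\kappa\ne 0$, that $\kappa Q$ is defined over $\bbF_2$, and that $\Sigma$ is the set of $\bbF_2$-points of the quadric. As $|\Sigma|>27$, the quadric is split. Thus $Y$ is given by \eqref{frobenius}.
\end{proof}

\begin{remark}
Let $p=2$. A projective automorphism of $\frakG$ preserves $Q_0$ and $C'$ up to scalars. After rescaling, its matrix therefore commutes with $F$. So the group of projective automorphisms is $\mathrm{O}^+_6(\bbF_2)\cong\frakS_8$. For $p\ne 2$, the group is $\frakS_4\wr 2$ by \cite{DK}.
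\end{remark}

\begin{corollary}\label{nodal}
Let $p\ne 2$, where $p=0$ is allowed. A sextic threefold with at least $34$ singular points has exactly $34$, and all of them are nodes.
\end{corollary}

\begin{proof}
For $p>2$, combine Proposition \ref{chartwo} and Corollary \ref{independent}. For $p=0$, define $Y$ and its singular points over a finitely generated ring, and reduce modulo a general maximal ideal. The singular locus stays finite, distinct singular points stay distinct, and a point that is not a node does not become one.
\end{proof}

\section{Sextic threefolds over the complex numbers}

In this section $\Bbbk=\bbC$ and $|\Sigma|\ge 34$. By Corollary \ref{nodal}, $Y$ has exactly $34$ nodes. A smooth sextic threefold has topological Euler number $-36$, so $e(Y)=-2$.

\begin{lemma}\label{smooth}
The quadric $V(Q)$ is smooth.
\end{lemma}

\begin{proof}
We know that the rank of $Q$ is at least $4$.

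Suppose that the rank is $5$. Write $Q=Q(x_1,\ldots,x_5)$, and let $w$ be the last coordinate. If the vertex is not on $Y$, then $C$ contains $w^3$. In this case $X$ has $34$ nodes and a point $O$ of type $A_2$. If the vertex is a node of $Y$, then $C=w^2l(x)+\cdots$, and $Q$ is non-degenerate on $V(l)$. In this case $X$ has $33$ nodes and a point $O$ of type $A_3$. In both cases $X$ has no other singular points.

By Varchenko's theorem \cite{Varchenko}, an open interval of length one contains at most as many spectral numbers of the singular points of $X$ as of the singularity $x_1^3+\cdots+x_6^3$. The latter has the spectral numbers $2+j/3$, with multiplicities $\binom{6}{j}$, and $35$ of them lie in $(8/3,11/3)$. The spectral numbers of $A_m$ are $5/2+i/(m+1)$ for $1\le i\le m$, and for $m\le 3$ all of them lie in this interval. In both cases we get $36\le 35$, a contradiction.

Suppose that the rank is $4$. Since $Y$ is nodal, $V(C)$ meets the line $\Sing V(Q)$ transversally at three points. A pencil of $3$-spaces on $V(Q)$ gives a small resolution $Y'\to Y$ of these three nodes, and a fibration $Y'\to\bbP^1$ in cubic surfaces $S_t$. The fibers meet the line transversally, so they are reduced. We have $e(Y')=1$, and a smooth cubic surface has Euler number $9$. Hence
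\[
\sum_t\,(9-e(S_t))=17.
\]
Let $n_t$ be the number of nodes of $Y'$ on $S_t$. They form the intersection of $\Sing(S_t)$ with a cubic surface, namely the derivative of the equation of $S_t$ with respect to $t$. There are four cases.
\begin{itemize}
\item $S_t$ is normal. Then $9-e(S_t)$ is the total Milnor number, which is at least $n_t$.
\item $S_t$ is irreducible with a double line, or consists of three planes through a line. Then $n_t\le 3$ and $e(S_t)\le 5$, as one sees by projecting from the line.
\item $S_t$ is a plane and an irreducible quadric. Then $n_t\le 6+1$ and $e(S_t)\le 3+4-2=5$.
\item $S_t$ consists of three planes with only one common point. Then $n_t\le 9$ and $e(S_t)=4$.
\end{itemize}
In all cases $n_t\le\frac95(9-e(S_t))$. This gives $31\le\frac95\cdot 17$, which is false.
\end{proof}

The next proof follows the method of Kaloghiros \cite{Kaloghiros} and Prokhorov \cite[Section 3]{Prokhorov}. We give the estimate in full. It does not use the assertion of \cite{Kaloghiros} on the Picard numbers of the intermediate models, which is corrected in \cite{Prokhorov}.

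\begin{lemma}\label{surface}
The threefold $Y$ contains a plane or a quadric surface.
\end{lemma}

\begin{proof}
The blow-up of the nodes has Euler number $-2+3\cdot 34=100$, so its second Betti number is at least $49$. As $H^2(\calO)=0$, this is also its Picard number. Hence the divisor class group of $Y$ has rank at least $15$.

Call a projective threefold $T$ \emph{admissible} if it has factorial terminal singularities, $-K_T$ is nef and big, and $K_T^2\cdot D\ge 3$ for every prime divisor $D$. Such a $T$ is a small modification of its anticanonical model, and its flops are again admissible. Its cone of curves is rational polyhedral, and its nef divisors are semiample (see \cite{KM}). If the lemma is false, then a small factorialization of $Y$ \cite[Corollary 4.5, Lemma 5.1]{Kawamata} is admissible, with $\rho\ge 15$ and $(-K)^3=6$.

We use Cutkosky's classification \cite{Cutkosky} of the $K$-negative extremal contractions $\phi:T\to T_1$. None of them is small. If $T_1$ is a surface, it is smooth and $\phi$ is a conic bundle. If $\phi$ is birational, its exceptional divisor $D$ satisfies $K_T^2\cdot D\le 2$, unless $\phi$ is the blow-up of a smooth point or of a locally planar curve $\Gamma$ in the smooth locus of $T_1$.

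For admissible $T$, only these two blow-ups are possible. In the first case $(-K)^3$ increases by $8$. In the second case,
\[
-K_{T_1}\cdot\Gamma=K_T^2\cdot D-2+2p_a(\Gamma)\ge 1,\qquad
(-K_{T_1})^3=(-K_T)^3+K_T^2\cdot D-K_{T_1}\cdot\Gamma.
\]
So in both cases $-K_{T_1}$ is nef, and $(-K)^3$ increases by at least $4$. The classes $-\phi^*K_{T_1}$ and $-K_T$ are nef and differ by a positive multiple of $D$. Therefore the anticanonical degrees of the other prime divisors do not decrease, and $T_1$ is admissible.

We perform such contractions, with flops in between, as long as this is possible and $\rho\ge 3$. Suppose that we stop at a threefold $T$ with $\rho(T)\ge 3$. Any effective divisor on $T$ becomes nef over the anticanonical model after finitely many flops \cite[Chapter 6]{KM}. It is then nef, since otherwise there would be a divisorial contraction. So some multiple of it has no base points on $T$ outside the finitely many $K$-trivial curves.

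Now $T$ is a conic bundle over a smooth rational surface of Picard number at least $2$. The preimage of a negative curve could not move, so this surface is $\bbP^1\times\bbP^1$. Thus $\rho(T)=3$ and $(-K_T)^3\ge 6+4\cdot 12$, and $h^0(-K_T)=\frac12(-K_T)^3+3\ge 30$. Let $S,S'$ be general fibers of the two maps $T\to\bbP^1$. They are weak del Pezzo surfaces of degree at most $8$, so $h^0(-K_S)\le 9$. Hence $-K_T-3S$ is effective. By the previous paragraph, its restriction to $S'$ is nef. But this restriction has self-intersection $K_{S'}^2-12<0$, a contradiction.

So we reach an admissible $T$ with $\rho(T)=2$ and $(-K_T)^3\ge 6+4\cdot 13=58$. Its anticanonical model $\bar T$ deforms to a smooth Fano threefold \cite{Namikawa} with the same Picard group \cite{JR}. The only smooth Fano threefolds of degree at least $58$ are $\bbP(\calO_{\bbP^2}\oplus\calO_{\bbP^2}(2))$ and $\bbP^3$ \cite[Chapter 12]{IP}. The first contains a surface of anticanonical degree $1$. It specializes to such a surface on $\bar T$, contrary to admissibility. In the second case $\bar T$ has index $4$, so $\bar T\cong\bbP^3$ \cite[Section 3.1]{IP}, contrary to $\rho(T)=2$.
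\end{proof}

\begin{proposition}\label{complex}
The threefold $Y$ is projectively isomorphic to $\frakG$.
\end{proposition}

\begin{proof}
By Lemma \ref{smooth}, the singularities of $X$ are $35$ nodes. Let us check that $X$ contains a $3$-space. If $Y$ contains a plane, we take the cone over it with vertex $O$. Otherwise $Y$ contains an irreducible quadric surface. On its span we have $Q\ne0$ and $C=lQ$, so $f=(y+l)Q$ on the cone over this span. We then take the component $y+l=0$.

Let $\Pi=V(u_1,u_2,u_3)\subset X$ be this $3$-space, and let $x=(x_1,\ldots,x_4)$ be the remaining coordinates. Write
\[
f={}^t x\,A(u)\,x+2\,{}^t b(u)\,x+c(u),\qquad M(u)=\begin{pmatrix}A(u)&b(u)\\ {}^t b(u)&c(u)\end{pmatrix},
\]
where $A=\sum u_iA_i$, $b$ and $c$ have degrees $1$, $2$ and $3$. The proper transform $\tilde X$ of $X$ in the blow-up of $\bbP^6$ along $\Pi$ is the quadric bundle over $\bbP^2$ with matrix $M$.

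The nodes on $\Pi$ are the common zeros of the three quadrics $A_i$, so there are at most $8$ of them. At such a node $x$, the vectors $A_ix$ are independent, since the Hessian is non-degenerate. A singular point of $\tilde X$ over $\Pi$ would lie over a node $x$ and satisfy $A(u)x=0$. So there are no such points. Hence $\tilde X$ has finitely many singular points, and at least $27$.

Let $\Delta=\det M$, a form of degree $7$. It is nonzero by generic smoothness. Near a point $u\in\bbP^2$ where $M$ has corank $r$, we split off a non-degenerate block and are left with a symmetric $r\times r$ matrix $M'(s,t)$ vanishing at $u$. The singular points of $\tilde X$ over $u$ are the common zeros in $\bbP^{r-1}$ of the two quadrics $\partial_sM'(u)$ and $\partial_tM'(u)$. Let $n_u$ be their number. It is finite, so $r\le 3$.

The curve $V(\Delta)$ is reduced. Indeed, at a general point of a multiple component $s=0$, the matrix $M'$ would be divisible by $s$, and by $s^2$ if $r=1$. Then $n_u>0$ along the whole component, which is impossible. Let $\delta_u$ be the $\delta$-invariant of the curve at $u$. We have the following possibilities.
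\begin{itemize}
\item $r=1$. Then $n_u\le 1$, with equality only if the curve is singular at $u$.
\item $r=2$. Then $\delta_u\ge 1$ and $n_u\le 2$. If $n_u=2$, we may assume that the diagonal entries of $M'$ vanish to order two. Then $-\det M'$ is a square modulo terms of order four, and $\delta_u\ge 2$.
\item $r=3$. Then $\delta_u\ge 3$ and $n_u\le 4$.
\end{itemize}
Thus $n_u\le\delta_u$, except at some number $\tau$ of points where $r=\delta_u=3$ and $n_u=4$. We obtain
\[
27\le\sum\delta_u+\tau\le\tfrac43\sum\delta_u.
\]
A reduced septic has $\sum\delta_u\le 21$, with equality only for seven lines. So $\Delta=l_1\cdots l_7$ with linear forms $l_i$, and $\tau\ge 6$.

Fix six of these triple points. They account for $18$ of the $21$ pairs of lines. Each line belongs to an even number of the other three pairs, so these are the pairs among three lines, say $l_5,l_6,l_7$. Each of these three lines contains two of the six points, and each of $l_1,\ldots,l_4$ contains three. It follows that $l_1,\ldots,l_4$ form a complete quadrilateral with the six points as vertices, and that $l_5,l_6,l_7$ are its diagonals. We may assume that $l_1+l_2+l_3+l_4=0$. Then $l_5l_6l_7$ is proportional to
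\[
3(l_1+l_2)(l_1+l_3)(l_1+l_4)=l_1^3+l_2^3+l_3^3+l_4^3.
\]

The entries of the adjugate of $M$ vanish to order at least two at the six vertices. Those in the last row and column have degree at most $5$, and the others have degree $6$. So, on the line $l_i=0$ with $i\le 4$, the adjugate is a scalar sextic times a constant matrix whose last row and column are zero. It is not zero, because $\Delta$ is reduced. Hence there is a constant vector $0\ne\epsilon_i\in\bbC^4$ such that $l_i$ divides $A\epsilon_i$ and ${}^t b\,\epsilon_i$.

For $i\ne j$, the linear form ${}^t\epsilon_iA\epsilon_j$ is divisible by $l_i$ and $l_j$, so it is zero. The form ${}^t\epsilon_iA\epsilon_i$ is a nonzero multiple of $l_i$, since otherwise $l_i^2$ would divide $\Delta$. Thus the $\epsilon_i$ form a basis. In this basis we can complete the squares and get $f=\sum l_ix_i^2+c'(u)$. Here $c'$ is proportional to $\Delta/l_1l_2l_3l_4=l_5l_6l_7$. After rescaling,
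\[
f=\sum_{i=1}^4\bigl((l_i+x_i)^3+(l_i-x_i)^3\bigr),\qquad \sum_{i=1}^4 l_i=0.
\]
So $X$ is the Segre cubic $\sum_{i=0}^7t_i=\sum_{i=0}^7t_i^3=0$. The group $\frakS_8$ is transitive on its nodes, and $Y$ is the variety of lines through a node. Hence $Y$ is unique up to a projective isomorphism. By Proposition \ref{model}, this applies to $\frakG$ as well.
\end{proof}

\section{The maximum number of singular points}

We return to an arbitrary characteristic. Recall the local deformation theory of a node $P$. In a deformation over a complete local ring, $Y$ is formally given near $P$ by $x_1x_2+x_3x_4=\delta_P$, where $\delta_P$ is a function on the base. The node persists exactly over the locus $\delta_P=0$. The derivative of $\delta_P$ in a direction $n\in H^0(N)$ is $\lambda_P(n)$, up to a nonzero factor that does not depend on $n$.

\begin{theorem}\label{main}
Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge 0$.
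\begin{itemize}
\item[(1)] A complete intersection of a quadric and a cubic in $\bbP^5$ with finitely many singular points has at most $34$ of them if $p\ne 2$, and at most $35$ if $p=2$.
\item[(2)] If it has at least $34$ singular points, it is projectively isomorphic to the Humbert complex $\frakG$. Its singular locus then consists of $34$ nodes if $p\ne 2$, and of $35$ nodes if $p=2$.
\item[(3)] For every $m$ with $0\le m\le 33$, there is such a complete intersection whose singular locus consists of $m$ nodes.
\end{itemize}
\end{theorem}

\begin{proof}
The singular points of $\frakG$ are described in Section 2 and Corollary \ref{nodal}. So, for (1) and (2), it suffices to show that $Y\cong\frakG$ whenever $|\Sigma|\ge 34$. For $p=0$ this follows from Proposition \ref{complex} and the Lefschetz principle. For $p>0$ and $\calQ\ne 0$ it is Proposition \ref{chartwo}.

Let $p>0$ and $\calQ=0$. By Corollary \ref{independent}, $Y$ has $34$ nodes, and there are sections $n_P\in H^0(N)$ dual to the functionals $\lambda_P$. Lift the equations $(Q,C)+\sum t_Pn_P$ to the ring of Witt vectors. By Hensel's lemma, the $34$ equations $\delta_P=0$ have a solution with all $t_P$ divisible by $p$. We obtain a lifting $V(\tilde Q,\tilde C)$ of $Y$ along which all nodes persist. Its generic fiber is a sextic threefold with $34$ nodes in characteristic zero. So, over a finite extension $\frako$ of the ring of Witt vectors, some matrix $g$ with entries in the fraction field maps $\frakG$ onto this generic fiber.

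For each of the $34$ vectors $v=v_{I,J}$, write $g(v)=c_vw_v$, where $w_v\in\frako^6$ is primitive. The reductions of the $w_v$ are the distinct nodes of $Y$. Write $v_{i,j}$ for $v_{\{i\},\{j\}}$. For $i\ne i'$ and $j\ne j'$, we have
\[
v_{\{i,i'\},\{j,j'\}}=v_{i,j}+v_{i',j'}.
\]
The three corresponding vectors $w_v$ have pairwise non-proportional reductions, so the three coefficients $c_v$ have the same valuation. These triples connect all $34$ nodes. Rescaling $g$, we may therefore assume that all $c_v$ are units. The vectors $v_{i,j}$ generate $\Lambda$, so $g$ has entries in $\frako$. Also, the image of its reduction contains all nodes of $Y$.

We have $\tilde Q\circ g=cQ_0$ with $c\in\frako$. If $c$ is not a unit, the image of the reduction of $g$ is a linear subspace on which $Q$ vanishes. Its dimension is at most $4$, because $\dim\Rad\le 2$. This contradicts Corollary \ref{span}. So $c$ is a unit. Since $B_0$ is unimodular, $\det g$ is a unit too. Both $\frakG$ and the lifting are flat over $\frako$, so $g$ identifies them, and $Y\cong\frakG$. (For $p=2$, this shows that the case $\calQ=0$ does not occur.)

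To prove (3), we deform $\frakG$. If $p>2$, its $34$ functionals $\lambda_P$ are independent. They are defined over $\bbZ$, so the same is true for $p=0$. Hence the $\delta_P$ are part of a coordinate system on the base. If $p=2$, then $\dim R_0=1$ by \eqref{dims}, Corollary \ref{span}, Proposition \ref{dual} and Lemma \ref{special}. The group $\mathrm{O}_6^+(\bbF_2)$ is transitive on the nodes, so the unique relation involves all $35$ of them. Thus any $34$ of the $\delta_P$ are part of a coordinate system, and the linear part of the last one involves each of them.

In both cases, for $m\le 33$, there is an arc in the base along which exactly $m$ of the $\delta_P$ vanish identically. The singular locus of its generic fiber consists of $m$ nodes, and a general specialization to $\Bbbk$ has the same property.
\end{proof}

\begin{corollary}\label{cubic}
A cubic hypersurface in $\bbP^6$ whose singular locus is finite and has at least $35$ points is projectively isomorphic to $V(yQ_0+C_0)$. This hypersurface has $35$ nodes if $p\ne 2$ and $36$ nodes if $p=2$, and no other singular points.
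\end{corollary}

\begin{proof}
The singular scheme of such a cubic $X$ is contained in the intersection of $X$ with five general polar quadrics. This intersection is finite, of length $96<3\cdot 35$. So the singular scheme has length at most two at some point $O$. Write the equation as $yQ+C$, with $O=[1,0,\ldots,0]$. The tangent space to the singular scheme at $O$ is $\Rad$, so $V(Q)$ has at most one singular point. If there is one, the line joining it to $O$ contains no other singular point of $X$, since otherwise the whole line would be singular.

By Section 3, $V(Q,C)$ is therefore a sextic threefold with at least $34$ singular points. It is isomorphic to $\frakG$ by Theorem \ref{main}, and it determines $yQ+C$ up to a linear change of coordinates. The singular points of $V(yQ_0+C_0)$ are $O$ and the points $\tilde P$ with $P\in\Sing(\frakG)$, and all of them are nodes.
\end{proof}

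For $p\ne2,3$, Newton's formula identifies this cubic with the Segre cubic, in the coordinates $t=(a,-b)$.

\begin{remark}
The equations \eqref{frobenius} make sense for the split quadric in $\bbP^{2m-1}$, and the same local computation applies. They give a cubic hypersurface in $\bbP^{2m}$ with $2^{2m-1}+2^{m-1}$ nodes in characteristic two. Corollary \ref{cubic} shows that this is the maximum for $m=3$. We do not know whether it is the maximum for $m\ge 4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Catanese} F. Catanese, in collaboration with Y. Cho, S. Coughlan, D. Frapporti, M. Kiermaier, A. Verra and S. Kurz, \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem{Cutkosky} S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. \textbf{280} (1988), 521--525.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

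\bibitem{DK} I. Dolgachev and S. Kond\=o, \emph{Desmic quartic surfaces in arbitrary characteristic}, arXiv:2505.01033.

\bibitem{Goryunov} V. Goryunov, \emph{Symmetric quartics with many nodes}, Adv. Soviet Math. \textbf{21} (1994), 147--161.

\bibitem{Humbert} G. Humbert, \emph{Sur la surface desmique du quatri\`eme ordre}, J. Math. Pures Appl. (4) \textbf{7} (1891), 353--398.

\bibitem{IP} V. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{JR} P. Jahnke and I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. \textbf{269} (2011), 1129--1136.

\bibitem{JSV} A. J. de Jong, N. Shepherd-Barron and A. Van de Ven, \emph{On the Burkhardt quartic}, Math. Ann. \textbf{286} (1990), 309--328.

\bibitem{Kalker} T. Kalker, \emph{Cubic fourfolds with fifteen ordinary double points}, Thesis, Leiden, 1986.

\bibitem{Kaloghiros} A.-S. Kaloghiros, \emph{The defect of Fano $3$-folds}, J. Algebraic Geom. \textbf{20} (2011), 127--149.

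\bibitem{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{KT} T. Kawakami and H. Tanaka, \emph{Liftability and vanishing theorems for Fano threefolds in positive characteristic I, II}, arXiv:2503.10236, arXiv:2404.04764.

\bibitem{Kawamata} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Namikawa} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem{Prokhorov} Yu. Prokhorov, \emph{Singular Fano threefolds of genus $12$}, arXiv:1508.04371.

\bibitem{ST} K. Sato and S. Takagi, \emph{Weak Akizuki--Nakano vanishing theorem for globally $F$-split $3$-folds}, arXiv:1912.12074.

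\bibitem{Varchenko} A. Varchenko, \emph{On the semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
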